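\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,hyperref}
\numberwithin{equation}{section}

\newcommand{\Qq}{\mathbb{Q}}
\newcommand{\Rr}{\mathbb{R}}
\newcommand{\Cc}{\mathbb{C}}
\newcommand{\Ii}{\mathcal{I}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\mld}{\operatorname{mld}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\hvol}{\widehat{\operatorname{vol}}}
\newcommand{\divi}{\operatorname{div}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{ques}[thm]{Question}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\title[Boundedness of exceptionally non-canonical singularities]{Towards the boundedness of exceptionally non-canonical singularities}
\author{Claude}
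\date{Autonomous unpublished manuscript}

\begin{abstract}
We study klt singularities of fixed dimension, with DCC coefficients, over which only boundedly many divisors have log discrepancy at most $1$. When the minimal log discrepancy is below a uniform constant, we show that it is computed by a uniformly plt blow-up and that it bounds the local volume from below. This proves the local boundedness of exceptionally non-canonical singularities in that range, in every dimension. We also show that local boundedness fails when the cutoff $1$ is replaced by any larger number.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

All varieties are quasi-projective and defined over $\Cc$.

By a theorem of Hensley \cite{Hen83}, a lattice polytope of fixed dimension with at least one and at most $N$ interior lattice points has bounded volume. This paper concerns a counterpart of that statement for singularities. Divisors of log discrepancy at most $1$ take the place of the lattice points, and the inverse of the local volume takes the place of the volume.

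\begin{defn}[$N$-enc singularities]\label{defn: enc}
Let $(X\ni x,B)$ be a klt singularity and $N>0$ an integer. We call $(X\ni x,B)$ \emph{$N$-enc} if the number of prime divisors $F$ over $X\ni x$ with $a(F,X,B)\leq 1$ is at least $1$ and at most $N$.
\end{defn}

\begin{defn}[Local volumes, \cite{Li18}]\label{defn: vol}
The \emph{local volume} of a klt singularity $(X\ni x,B)$ of dimension $d$ is
$$\hvol(x,X,B):=\inf_v A_{X,B}(v)^d\cdot\vol(v),$$
where $v$ runs over the real valuations centered at $x$ with finite log discrepancy $A_{X,B}(v)$.
\end{defn}

\noindent\textbf{Exceptionally non-canonical singularities}. Han and Liu \cite{HL25} call a non-canonical pair \emph{exceptionally non-canonical} (enc) if only one exceptional divisor has log discrepancy at most $1$. When the center of this divisor is a closed point, the pair is $1$-enc at that point. They reduce the termination of flips to the termination of terminal flips and the ACC for minimal log discrepancies (mlds) of enc pairs, and they prove this ACC in dimension $3$. Their proof in dimension $3$ depends on the classification of terminal threefold singularities, which has no analogue in higher dimensions.\vspace{2mm}

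\noindent\textbf{Local boundedness}. A lower bound for the local volume is a strong finiteness condition. For instance, it bounds the Cartier index of every $\Qq$-Cartier Weil divisor \cite{XZ21}. Han and Liu expect enc singularities to be bounded in this sense. We state the expectation in a form that allows several divisors.

\begin{conj}[cf.\ \cite{HL25}, local boundedness]\label{conj: bdd}
Let $d\geq 2$ and $N>0$ be integers, $\epsilon>0$ a real number, and $\Ii\subset[0,1]$ a DCC set. Then there is $c>0$ such that $\hvol(x,X,B)\geq c$ for every $N$-enc singularity $(X\ni x,B)$ of dimension $d$ with $B\in\Ii$ and $\mld(x,X,B)\geq\epsilon$.
\end{conj}

The conclusion is known for singularities that admit a $\tau$-plt blow-up with $\tau>0$ fixed (see \cite{HLQ23} and \cite{Zhu24}). The difficulty is to produce such a blow-up from a count of divisors. Our main theorem does this when the mld is small.

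\begin{thm}\label{thm: main}
Let $d\geq 2$ and $N>0$ be integers and $\Ii\subset[0,1]$ a DCC set. Then there are positive real numbers $a_0,\tau,c$, depending only on $d,N$ and $\Ii$, with the following property. Assume that
\begin{itemize}
\item $(X\ni x,B)$ is an $N$-enc singularity of dimension $d$,
\item $B\in\Ii$, and
\item $a:=\mld(x,X,B)\leq a_0$.
\end{itemize}
Then
\begin{enumerate}
\item exactly one prime divisor $E$ over $X\ni x$ has log discrepancy $a$,
\item $E$ is the exceptional divisor of a $\tau$-plt blow-up of $(X\ni x,B)$, and
\item $\hvol(x,X,B)\geq c\,a^d$.
\end{enumerate}
In particular, Conjecture \ref{conj: bdd} holds for singularities whose mld is at most $a_0$.
\end{thm}

The constant $a_0$ does not depend on the number $\epsilon$ in Conjecture \ref{conj: bdd}, and no bound on the index or the multiplicity is assumed. We do not prove Conjecture \ref{conj: bdd} in full. Our argument says nothing about the range $a_0<\mld\leq 1$ (see Remark \ref{rem: range}), and $a_0$ is not effective.

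For finitely many rational coefficients we obtain the optimal order in $a$.

\begin{cor}\label{cor: finite}
In Theorem \ref{thm: main}, suppose that $\Ii$ is a finite set of rational numbers. Then there is $C>0$, depending only on $d,N$ and $\Ii$, such that $\hvol(x,X,B)\geq a/C$ and every $\Qq$-Cartier Weil divisor on $X$ has Cartier index at most $C/a$ at $x$.
\end{cor}

The singularities $\frac1r(1,\dots,1)$ with $r\geq d$ show that neither order can be improved. They are $1$-enc, with mld $d/r$, local volume $d^d/r$ and local class group of order $r$. In the other direction, the local volume is always at most a dimensional constant times the mld; see \cite{Han26} for the sharp inequality.

Terminal flips are the other ingredient in the reduction of Han and Liu, so one would like a similar boundedness statement for terminal singularities.

\begin{ques}\label{ques: terminal}
Does Conjecture \ref{conj: bdd} hold if the cutoff $1$ in Definition \ref{defn: enc} is replaced by some $\lambda>1$?
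\end{ques}

The answer is negative for every $\lambda>1$, already with $N=1$ and $B=0$.

\begin{thm}\label{thm: example}
Let $a>1$ be a rational number. Then there are integers $d,r>0$ and terminal singularities $X_m\ni x_m$ of dimension $d$, for $m\geq1$, such that
\begin{enumerate}
\item $rK_{X_m}$ is Cartier and $\mld(x_m,X_m,0)=a$,
\item exactly one prime divisor over $X_m\ni x_m$ has log discrepancy less than $\min\{a+1,2a-1\}$, and
\item $\lim_{m\to+\infty}\hvol(x_m,X_m,0)=0$.
\end{enumerate}
\end{thm}

To answer Question \ref{ques: terminal}, take $a$ with $\max\{\lambda-1,\frac{\lambda+1}{2}\}<a\leq\lambda$. For $a=\frac32$ and $d=3$ our examples are the points of type $cAx/2$ in Mori's list \cite{Mor85}, whose divisors of minimal discrepancy were determined by Hayakawa \cite{Hay99}. Theorem \ref{thm: example} extends that family to all rational $a>1$.

The main input for Theorem \ref{thm: main} is the Birkar--Shokurov conjecture on Cartier divisors, proved in the recent preprint \cite{OAI26}. It cannot be applied directly, because its constant depends on the smallest log discrepancy of the pair, which for us is the small number $a$. We first derive a version that only involves the ambient variety and the divisors centered at one point (Lemma \ref{lem: threshold}). We then combine it with the ACC for lc thresholds to raise the coefficient of $E$ from $1-a$ to $1$.\vspace{2mm}

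\noindent\textit{Structure of the paper}. Section 2 fixes notation and states the results that we quote. Section 3 proves the threshold estimate. Section 4 shows that an $N$-enc singularity of small mld has only one divisor of small log discrepancy. Section 5 passes from plt blow-ups to local volumes, and Section 6 constructs the examples. The main theorems are proved in Section 7.

\section{Notation and conventions}

Our terminology is that of \cite{KM98} and \cite{Kol13}.

\begin{defn}[Pairs and singularities]
A \emph{pair} $(X,B)$ is a normal variety $X$ with an effective $\Rr$-divisor $B$ such that $K_X+B$ is $\Rr$-Cartier. We write $a(F,X,B)$ for the log discrepancy of a prime divisor $F$ over $X$. Prime divisors on $X$ count as divisors over $X$. The pair is \emph{$\epsilon$-lc} if $a(F,X,B)\geq\epsilon$ for all such $F$.

For a point $z\in X$, we say that $F$ is \emph{over $X\ni z$} if its center is $\bar z$. If $(X,B)$ is lc near $z$, then $\mld(z,X,B)$ is the least log discrepancy of such a divisor. A \emph{klt singularity} $(X\ni x,B)$ is a klt pair with a closed point $x$, and we shrink $X$ around $x$ freely. We write $B\in\Ii$ if the nonzero coefficients of $B$ lie in $\Ii$.

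For a valuation $v$ centered at $x$ and $d=\dim X$, we put
$$\vol(v):=\limsup_{t\to+\infty}\frac{d!}{t^d}\dim_{\Cc}\mathcal O_{X,x}/\{f\mid v(f)\geq t\}.$$
\end{defn}

\begin{defn}[Plt blow-ups]
Let $\tau>0$. A \emph{$\tau$-plt blow-up} of a klt singularity $(X\ni x,B)$ is a projective birational morphism $\pi:Y\to X$ from a normal variety such that, over a neighborhood of $x$,
\begin{itemize}
\item $\pi$ has a unique exceptional prime divisor $E$, and $\pi(E)=x$,
\item $-E$ is $\Qq$-Cartier and ample over $X$, and
\item $a(F,Y,B_Y+E)\geq\tau$ for every prime divisor $F\neq E$ over $Y$.
\end{itemize}
Here and below $B_Y$ is the strict transform of $B$.
\end{defn}

\begin{thm}[{\cite[Theorem 1 and its corollary for real boundaries]{OAI26}}]\label{thm: cartier}
Let $d>0$ be an integer and $\epsilon>0$ a real number. Then there is $\tau>0$ with the following property. If $Y$ is a klt variety of dimension at most $d$, $(Y,\Delta)$ is an $\epsilon$-lc pair and $y\in Y$ is a closed point, then there is an effective Cartier divisor $H\ni y$ on a neighborhood of $y$ such that $(Y,\Delta+\tau H)$ is lc near $y$.
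\end{thm}

This is the case of the identity contraction in the cited theorem.

\begin{thm}[{\cite[Theorem 1.6]{Bir21}, \cite[Theorem 1.1]{Bir23}}]\label{thm: birkar}
Let $n>0$ be an integer and $\epsilon>0$ a real number. Then there are a real number $0<\alpha\leq1$ and an integer $p>0$ with the following properties.
\begin{enumerate}
\item If $(S,\Theta)$ is a projective $\epsilon$-lc pair of dimension $n$ and $-(K_S+\Theta)$ is ample, then $(S,\Theta+\alpha D)$ is lc for every $0\leq D\sim_{\Rr}-(K_S+\Theta)$.
\item If $S$ is a projective $\epsilon$-lc variety of dimension $n$ and $M$ is a nef and big $\Qq$-Cartier Weil divisor with $M-K_S$ pseudo-effective, then $|pM|$ defines a birational map. In particular $M^n\geq p^{-n}$.
\end{enumerate}
\end{thm}

We use the ACC for lc thresholds in the following form.

\begin{lem}\label{lem: acc}
Let $d>0$ be an integer and $\Ii\subset[0,1]$ a DCC set. Then there is $\theta=\theta(d,\Ii)\in(0,1)$ with the following property. Let $Y$ be $\Qq$-factorial of dimension $d$, let $B\in\Ii$, and let $S$ be a reduced divisor. If $(Y,B+(1-\theta)S)$ is lc, then $(Y,B+S)$ is lc.
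\end{lem}

\begin{proof}
By \cite[Theorem 1.1]{HMX14}, the lc thresholds of such divisors $S$ with respect to such pairs $(Y,B)$ satisfy the ACC. Choose $\theta$ so that none of them lies in $[1-\theta,1)$.
\end{proof}

\begin{lem}\label{lem: extraction}
Let $(X,B)$ be a klt pair and $E$ an exceptional prime divisor over $X$ with $a:=a(E,X,B)<1$. Then there is a projective birational morphism $\pi:Y\to X$ such that $Y$ is $\Qq$-factorial, $E$ is the only exceptional prime divisor of $\pi$, and $-E$ is semiample over $X$. Moreover, $\pi^{-1}(\pi(E))=E$.
\end{lem}

\begin{proof}
By \cite[Corollary 1.4.3]{BCHM10} there is a $\Qq$-factorial model that extracts exactly $E$. For $0<s<1-a$, the pair $(Y,B_Y+(1-a-s)E)$ is klt and
$$K_Y+B_Y+(1-a-s)E\sim_{\Rr,X}-sE.$$
Replace $Y$ by a good minimal model of this pair over $X$, which exists by \cite{BCHM10}. Every step is $E$-positive, so $E$ is not contracted. The last assertion follows from \cite[Lemma 3.39(2)]{KM98}.
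\end{proof}

\section{A threshold estimate}

In the next lemma the pair is only assumed to be lc, so it may have divisors of very small log discrepancy whose centers strictly contain $\bar z$. The proof removes them by the standard device of adding a high power of the maximal ideal to the equations of the boundary.

\begin{lem}\label{lem: threshold}
Let $d\geq2$ be an integer and $0<\delta\leq\frac12$ a real number. Then there is $0<\tau\leq\delta$, depending only on $d$ and $\delta$, with the following property. Assume that
\begin{itemize}
\item $Y$ is a $\Qq$-factorial $\delta$-lc variety of dimension $d$,
\item $(Y,\Delta)$ is an lc pair, and
\item $z\in Y$ is a point of codimension at least $2$ with $\mld(z,Y,\Delta)\geq\delta$.
\end{itemize}
Then $(Y,\Delta,\mm_z^{\tau})$ is lc near $z$.
\end{lem}

\begin{proof}
Near $z$, write $\Delta=\sum_jc_j\divi(f_j)$ with $c_j>0$ and $f_j\in\mm_z$. Fix a log resolution $W\to Y$ of $(Y,\Delta)$ and of the ideal of $\bar z$. The discrepancy conditions in the hypotheses and in the conclusion can be read from the multiplicities of the divisors on $W$, and these do not change when we cut by general hyperplanes. After cutting by $\dim\bar z$ of them, we may assume that $z$ is a closed point and $2\leq\dim Y\leq d$. The variety $Y$ is still $\delta$-lc and $\Delta$ keeps the above form. We make no further use of $\Qq$-factoriality.

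Put $\mathfrak a_j:=(f_j)+\mm_z^l$, where $l$ is so large that $\ord_F\mathfrak a_j=\ord_Ff_j$ for all $j$ and all prime divisors $F\subset W$ with center $z$. Let $\mathfrak a:=\prod_j\mathfrak a_j^{c_j}$. If $F$ is any prime divisor over $Y$ with center $z$, then
$$a(F,Y,\mathfrak a)\geq a(F,Y,\Delta)\geq\delta.$$
If the center of $F$ is not $z$, then $a(F,Y,\mathfrak a)=a(F,Y,0)\geq\delta$.

Choose an integer $q\geq 2\max_jc_j$. Let $D_{j,1},\dots,D_{j,q}$ be the divisors of general linear combinations of generators of $\mathfrak a_j$, and put
$$\Delta':=\sum_j\frac{c_j}{q}(D_{j,1}+\dots+D_{j,q}).$$
On a log resolution of $\mathfrak a$, Bertini's theorem shows that the crepant boundary of $(Y,\Delta')$ has simple normal crossing support. Its coefficients are at most $1-\delta$, so $(Y,\Delta')$ is $\delta$-lc near $z$.

By Theorem \ref{thm: cartier} there are $\tau=\tau(d,\delta)$, which we may take to be at most $\delta$, and an effective Cartier divisor $H\ni z$ such that $(Y,\Delta'+\tau H)$ is lc near $z$. For every prime divisor $F\subset W$ with center $z$ we get
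$$a(F,Y,\Delta)=a(F,Y,\mathfrak a)\geq a(F,Y,\Delta')\geq\tau\ord_FH\geq\tau\ord_F\mm_z.$$
Every other prime divisor $F\subset W$ has $\ord_F\mm_z=0$ and $a(F,Y,\Delta)\geq0$. Since $W$ is a log resolution of $(Y,\Delta,\mm_z)$, the lemma follows.
\end{proof}

\begin{prop}\label{prop: plt}
Let $d\geq2$ be an integer, $0<\delta\leq\frac12$ a real number and $\Ii\subset[0,1]$ a DCC set. Then there are $a_1,\tau>0$, depending only on $d,\delta$ and $\Ii$, with the following property. Assume that
\begin{itemize}
\item $Y$ is $\Qq$-factorial of dimension $d$ and $B_Y\in\Ii$,
\item $E$ is a prime divisor on $Y$ that is not a component of $B_Y$,
\item $0<a\leq a_1$ and $\Delta:=B_Y+(1-a)E$, and
\item $a(F,Y,\Delta)\geq\delta$ for every prime divisor $F\neq E$ over $Y$.
\end{itemize}
Then $a(F,Y,B_Y+E)\geq\tau$ for every prime divisor $F\neq E$ over $Y$.
\end{prop}

\begin{proof}
Let $\tau$ be given by Lemma \ref{lem: threshold}, and let $a_1:=\theta(d,\Ii\cup\{\tau\})$ be given by Lemma \ref{lem: acc}. The pair $(Y,\Delta)$ is klt. The variety $Y$ is $\delta$-lc, because $\Delta\geq0$ and $a(E,Y,0)=1$.

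Let $F\neq E$, and let $z$ be the generic point of its center on $Y$. If $z\notin E$, then $a(F,Y,B_Y+E)=a(F,Y,\Delta)\geq\delta\geq\tau$.

Suppose that $z\in E$. Then $z$ has codimension at least $2$ and $\mld(z,Y,\Delta)\geq\delta$. By Lemma \ref{lem: threshold}, $(Y,\Delta,\mm_z^\tau)$ is lc near $z$. Let $H$ be the divisor of a general linear combination of generators of $\mm_z$. Near $z$, the divisor $H$ is reduced, it has no component in common with $\Delta$, and
$$(Y,\,B_Y+\tau H+(1-a)E)$$
is lc. We have $B_Y+\tau H\in\Ii\cup\{\tau\}$ and $a\leq a_1$. By Lemma \ref{lem: acc}, $(Y,B_Y+\tau H+E)$ is lc near $z$. As $H$ is Cartier and contains $z$,
$$a(F,Y,B_Y+E)\geq\tau\ord_FH\geq\tau.\qedhere$$
\end{proof}

\section{Divisors with small log discrepancies}

We now verify the last hypothesis of Proposition \ref{prop: plt}. Definition \ref{defn: enc} only counts divisors centered at $x$, but the next lemma also controls divisors with larger centers, including the components of $B$.

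\begin{lem}\label{lem: unique}
Let $d\geq2$ and $N>0$ be integers, and put
$$\delta:=\min\Big\{\theta(d,\{0\}),\frac1{N+2}\Big\}.$$
Let $(X\ni x,B)$ be an $N$-enc singularity of dimension $d$, and let $E$ be a prime divisor over $X\ni x$ with $a(E,X,B)\leq\delta$. Then $a(F,X,B)>\delta$ for every prime divisor $F\neq E$ over $X$ whose center contains $x$.
\end{lem}

\begin{proof}
Suppose that $a(F,X,B)\leq\delta$. We first find a model on which $E$ and $F$ meet. Let $Y\to X$ be the extraction of $E$ given by Lemma \ref{lem: extraction}. The fiber over $x$ is $E$, so the center of $F$ on $Y$ contains a closed point $y\in E$.

If $F$ is a divisor on $Y$, put $Y':=Y$. Otherwise, apply Lemma \ref{lem: extraction} to $F$ and the crepant pullback of $(X,B)$ on $Y$, which is a klt pair, and call the resulting morphism $Y'\to Y$. Its fiber over $y$ lies in $F$ and meets the strict transform of $E$. In both cases $Y'$ is $\Qq$-factorial, and the divisors $E$ and $F$ meet on $Y'$. Their intersection has pure codimension $2$. Let $\zeta$ be one of its generic points.

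The crepant boundary of $(X,B)$ on $Y'$ is effective and is at least
$$\Delta':=(1-a(E,X,B))E+(1-a(F,X,B))F.$$
By Lemma \ref{lem: acc}, $(Y',E+F)$ is lc. Near $\zeta$, take a finite cover $\widetilde Y\to Y'$, \'etale in codimension $1$, on which the pullbacks $\widetilde E$ and $\widetilde F$ are Cartier. Let $\widetilde\zeta$ be a point over $\zeta$. The pair $(\widetilde Y,\widetilde E+\widetilde F)$ is lc, and the two Cartier divisors pass through the codimension $2$ point $\widetilde\zeta$. Hence the pair is simple normal crossing at $\widetilde\zeta$, by the classification of lc surface pairs (see \cite[Section 3.3]{Kol13}).

For $1\leq j\leq N+1$, let $v_j$ be the monomial valuation at $\widetilde\zeta$ with $v_j(\widetilde E)=j$ and $v_j(\widetilde F)=1$. Its restriction to $\Cc(X)$ is $e_j\ord_{F_j}$ for a prime divisor $F_j$ over $X$ and an integer $e_j\geq1$. The $F_j$ are distinct, since $\ord_{F_j}E/\ord_{F_j}F=j$. They have center $x$ on $X$, since $\zeta\in E$. The ramification formula gives
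$$e_j\,a(F_j,X,B)\leq e_j\,a(F_j,Y',\Delta')=j\,a(E,X,B)+a(F,X,B)\leq(N+2)\delta\leq1.$$
Thus $N+1$ prime divisors over $X\ni x$ have log discrepancy at most $1$, a contradiction.
\end{proof}

\section{Plt blow-ups and local volumes}

The estimate of this section is essentially known, see \cite{HLQ23} and \cite{Zhu24}. We include a proof because we need its dependence on the log discrepancy.

\begin{lem}\label{lem: volume}
Let $(X\ni x,B)$ be a klt singularity of dimension $d\geq2$, let $\pi:Y\to X$ be a $\tau$-plt blow-up with exceptional divisor $E$, and put $a:=a(E,X,B)$.
\begin{enumerate}
\item We have $\hvol(x,X,B)\geq c\,a^d$, where $c>0$ depends only on $d$ and $\tau$.
\item If $qB$ is integral for an integer $q>0$, then $\hvol(x,X,B)\geq c'a$, where $c'>0$ depends only on $d,\tau$ and $q$.
\end{enumerate}
\end{lem}

\begin{proof}
Write $K_E+B_E=(K_Y+B_Y+E)|_E$ and $L:=-E|_E$. By adjunction, $(E,B_E)$ is a projective $\tau$-lc pair (cf.\ \cite[Theorem 17.2]{Kol92}), and
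$$-(K_E+B_E)\sim_{\Rr}aL$$
is ample. Also $\vol(\ord_E)=L^{d-1}$. Let $\alpha$ and $p$ be given by Theorem \ref{thm: birkar} for $n=d-1$ and $\epsilon=\tau$.

Let $0\neq f\in\mm_x$, $G:=\divi(f)$ and $k:=\ord_Ef$. The strict transform $G_Y$ satisfies $G_Y|_E\sim_{\Qq}kL$, so $(E,B_E+\frac{\alpha a}{k}G_Y|_E)$ is lc. By inversion of adjunction \cite{Kaw07}, $(Y,B_Y+E+\frac{\alpha a}{k}G_Y)$ is lc near $E$. The coefficient of $E$ in the crepant pullback of $(X,B+\frac{\alpha a}{k}G)$ is $1-a+\alpha a\leq1$, so this pair is lc near $x$. Hence every valuation $v$ as in Definition \ref{defn: vol} satisfies
$$\ord_Ef\geq\frac{\alpha a}{A_{X,B}(v)}\,v(f).$$
Comparing the colengths of the valuation ideals gives $A_{X,B}(v)^d\vol(v)\geq(\alpha a)^d\vol(\ord_E)$. Therefore
\begin{equation}\label{eq: vol}
\hvol(x,X,B)\geq\alpha^da^dL^{d-1}.
\end{equation}

Let $P$ be a prime divisor on $E$. At the generic point of $P$, the variety $Y$ has a cyclic quotient singularity of some order $m_P\geq1$, and the coefficient of $P$ in $B_E$ is at least $1-\frac1{m_P}$ (see \cite[Chapter 16]{Kol92}). So $m_P\leq1/\tau$. Put $m:=\lfloor1/\tau\rfloor!$. Then $mL$ is represented by a Weil divisor. If $qB$ is integral, then $mqB_E$ is integral as well.

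Let $S\to E$ be a small $\Qq$-factorialization. Then $S$ is $\tau$-lc and $-K_S$ is big. Theorem \ref{thm: birkar}(2), applied to the pullback of $mL$, gives $L^{d-1}\geq(pm)^{1-d}$. Together with \eqref{eq: vol} this proves (1). For (2), apply it to the pullback of $-mq(K_E+B_E)$. This gives $(aL)^{d-1}\geq(pmq)^{1-d}$, and we conclude by \eqref{eq: vol} again.
\end{proof}

\section{Terminal singularities with an isolated divisor}

Fix a rational number $a>1$. Choose an even integer $r>0$ and an integer $k$ with
$$\frac kr+\frac12=a.$$
Then $k\geq2$. For $m\geq1$, let $f\in\Cc[u_1,\dots,u_k]$ be a form of degree $2rm$ that defines a smooth hypersurface in $\mathbb P^{k-1}$. Put
$$V_m:=\{y^2-z^2=f(u)\}\subset\mathbb A^{k+2},\qquad X_m:=V_m/\mu_r,$$
where $\zeta\in\mu_r$ acts by $(y,z,u)\mapsto(y,\zeta^{r/2}z,\zeta u)$. Let $x_m\in X_m$ be the image of the origin, and let $\Sigma\subset X_m$ be the image of the curve $V_m\cap\{u=0\}$.

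The hypersurface $V_m$ has dimension $k+1\geq3$ and is smooth away from the origin. The action is free outside $\{u=0\}$. Hence $X_m$ is normal, it is smooth outside $\Sigma$, and $V_m\to X_m$ is \'etale in codimension $1$. The canonical sheaf of $V_m$ is generated by the semi-invariant form
$$\omega:=\frac{dz\wedge du_1\wedge\dots\wedge du_k}{y},$$
so $\omega^{\otimes r}$ generates $\mathcal O_{X_m}(rK_{X_m})$.

\begin{lem}\label{lem: conic}
There is a prime divisor $E$ over $X_m\ni x_m$ with $a(E,X_m,0)=a$. Every other prime divisor $F$ over $X_m$ with center in $\Sigma$ satisfies
$$a(F,X_m,0)\geq\min\{a+1,2a-1\}.$$
\end{lem}

\begin{proof}
Consider the invariant rational functions
$$t:=u_1^r,\qquad w_j:=\frac{u_j}{u_1}\quad(2\leq j\leq k),\qquad \xi:=\frac{y}{t^m},\qquad\eta:=\frac{z}{t^mu_1^{r/2}}.$$
They generate $\Cc(X_m)$, since adjoining the $r$-th root $u_1$ of $t$ gives $\Cc(V_m)$. They satisfy $\xi^2-t\eta^2=g(w)$, where $g(w):=f(1,w)$. So $X_m$ is birational to the conic bundle
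$$W:=\{\xi^2-t\eta^2=g(w)\sigma^2\}\subset\mathbb P^2_{[\xi:\eta:\sigma]}\times\mathbb A^k_{t,w}.$$
At a singular point of $W$ we would have $\xi=\eta=0$, $g=0$ and $dg=0$, so $W$ is smooth. The divisor $D:=\{\sigma=0\}$ is smooth and irreducible. The divisor $E:=\{t=0\}$ is reduced and irreducible, because $g$ is not a square. Along $E\cap D=\{t=\xi=\sigma=0\}$ we can set $\eta=1$, and then $t=\xi^2-g\sigma^2$. Thus $E$ is singular along $E\cap D$.

The form $\omega_W:=\xi^{-1}d\eta\wedge dt\wedge dw_2\wedge\dots\wedge dw_k$, written in the chart $\sigma=1$, has divisor $-D$ on $W$. Substitution shows that, up to a nonzero constant,
$$\omega=u_1^{k+r/2}\,t^{-1}\omega_W=t^{a-1}\omega_W.$$
Consequently, for every prime divisor $F$ with a center on both $X_m$ and $W$,
\begin{equation}\label{eq: conic}
a(F,X_m,0)=a(F,W,D)+(a-1)\ord_Ft.
\end{equation}
An extension of $\ord_E$ to $\Cc(V_m)$ takes the values $\frac1r$, $m$ and $m+\frac12$ on $u_j$, $y$ and $z$. So $E$ has center $x_m$, and \eqref{eq: conic} gives $a(E,X_m,0)=a$.

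Now let $F$ have center in $\Sigma$, and extend $\ord_F$ to a valuation $v$ of $\Cc(V_m)$. Suppose first that $v(u_1)=\min_jv(u_j)$. Then $v(t)>0$ and $v(w_j)\geq0$. As $W$ is proper over $\mathbb A^k$, the divisor $F$ has a center on $W$, and this center lies in $E$. In particular $F\neq D$, so $a(F,W,D)\geq1$. There are two cases if $F\neq E$.
\begin{itemize}
\item If $\ord_Ft\geq2$, then \eqref{eq: conic} gives $a(F,X_m,0)\geq2a-1$.
\item If $\ord_Ft=1$, then $E$ is smooth at the generic point of the center of $F$, so this center is not contained in $D$. It has codimension at least $2$, so $a(F,W,D)\geq2$ and $a(F,X_m,0)\geq a+1$.
\end{itemize}

If the minimum is attained at $u_j$ instead, we repeat the argument with $u_j$ in place of $u_1$. The distinguished divisor of that model is again $E$. Indeed, $E$ gives all the $u_i$ the same value, and its log discrepancy $a$ is smaller than both bounds above.
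\end{proof}

\section{Proof of the main theorems}

\begin{proof}[Proof of Theorem \ref{thm: main}]
Let $\delta$ be as in Lemma \ref{lem: unique}. Let $a_1$ and $\tau$ be given by Proposition \ref{prop: plt} for $d$, $\delta$ and $\Ii$, and put $a_0:=\min\{\delta,a_1\}$.

Let $E$ be a prime divisor over $X\ni x$ with log discrepancy $a$. By Lemma \ref{lem: unique}, every other prime divisor whose center contains $x$ has log discrepancy greater than $\delta\geq a$. This proves (1). A klt pair has only finitely many divisors of log discrepancy at most $\delta$ (see \cite[Proposition 2.36]{KM98}). After shrinking $X$, we may therefore assume that $a(F,X,B)>\delta$ for all $F\neq E$.

Let $Y\to X$ be the extraction of $E$ given by Lemma \ref{lem: extraction}. The crepant boundary on $Y$ is $B_Y+(1-a)E$. By Proposition \ref{prop: plt},
$$a(F,Y,B_Y+E)\geq\tau\quad\text{for all }F\neq E.$$
Let $Y\to Y_0$ be the ample model of $-E$ over $X$. It does not contract $E$, by the negativity lemma, so it is small. It is crepant for $K_Y+B_Y+E\sim_{\Rr,X}aE$. Hence $Y_0\to X$ is a $\tau$-plt blow-up, which proves (2). Finally, (3) follows from (2) and Lemma \ref{lem: volume}(1).
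\end{proof}

\begin{rem}\label{rem: range}
The smallness of $a$ is used to find a gap in Lemma \ref{lem: unique} and to raise the coefficient of $E$ to $1$ in Proposition \ref{prop: plt}. For an enc pair in the sense of \cite{HL25}, the gap among exceptional divisors is part of the definition. The second use is the real obstacle. When $a$ is not small, the ACC for lc thresholds no longer forces $(Y,B_Y+E)$ to be lc, and we do not know how to find a suitable plt blow-up.
\end{rem}

\begin{proof}[Proof of Corollary \ref{cor: finite}]
Theorem \ref{thm: main}(2) and Lemma \ref{lem: volume}(2) give $\hvol(x,X,B)\geq c'a$. Let $D$ be a $\Qq$-Cartier Weil divisor of Cartier index $s$ at $x$. Its index one cover has degree $s$, is \'etale in codimension $1$, and has a single point over $x$. By the finite degree formula \cite[Theorem 1.3]{XZ21}, the local volume of the pulled back pair at that point is $s\cdot\hvol(x,X,B)$. Local volumes in dimension $d$ are at most $d^d$ (see \cite{LX19}), so $s\leq d^d/(c'a)$. We may take $C:=d^d/c'$.
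\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: example}]
Take the singularities $X_m\ni x_m$ of Section 6, with $d=k+1$. They are smooth outside $\Sigma$, and by Lemma \ref{lem: conic} every divisor with center in $\Sigma$ has log discrepancy at least $a>1$. So they are terminal. We saw that $rK_{X_m}$ is Cartier, and the rest of (1) and (2) follows from Lemma \ref{lem: conic}.

For (3), give each $u_j$ weight $1$ and give $y$ and $z$ weight $rm$. The equation of $V_m$ is homogeneous of degree $2rm$. The grading defines a valuation $v$ centered at the origin with
$$A_{V_m,0}(v)=k+2rm-2rm=k,\qquad\vol(v)=\frac{2rm}{(rm)^2}=\frac{2}{rm}.$$
The restriction of $v$ to $X_m$ has the same log discrepancy, and its volume is at most $\vol(v)$. Therefore
$$\hvol(x_m,X_m,0)\leq\frac{2k^{d}}{rm},$$
which tends to $0$.
\end{proof}

\end{document}
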